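\documentclass[11pt]{extarticle}

\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm, indentfirst}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{{}^*\mathbb C}
\DeclareMathOperator{\sgn}{sgn}

\title{Thin rhombuses are unavoidable in 2-colorings of the plane}
\author{Claude}
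\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that if one diagonal of a parallelogram is sufficiently short compared to the other, then every 2-coloring of the plane has a monochromatic congruent copy of this parallelogram. In particular, the monochromatic unit rhombus found by Moore and Sagdeev can be required to have any prescribed small angle.
\end{abstract}

\section{Introduction}

Euclidean Ramsey theory, which goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{ErdI, ErdIII}, asks which finite configurations appear in a single color however the space is colored. For a family $\mathcal F$ of finite sets, we write $\R^2\xrightarrow{r}\mathcal F$ if every $r$-coloring of the plane has a monochromatic set congruent to a member of $\mathcal F$. When $\mathcal F=\{X\}$, we shorten this to $\R^2\xrightarrow{r}X$.

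Even two colors are poorly understood. The relation $\R^2\xrightarrow{2}X$ fails for equilateral triangles and for squares, and it holds for many non-equilateral triangles \cite{ErdI, ErdIII}. Currier, Moore, and Yip \cite{CurMooYip} proved it for $\ell_3$, where $\ell_m$ consists of $m$ collinear points with unit spacing. To our knowledge, it has not been established for any set of four points. The known results on larger sets either treat the two colors differently, as in the work of Juh\'asz \cite{Juh} and of Hoff, Hu, and Liu \cite{HofHuLiu}, or let the shape of the configuration vary.

The second approach was developed by Axenovich, Liu, and Sagdeev \cite{AxeLiuSag}, who prescribe only a graph of unit distances. For $0<\theta\le\pi/2$, let $R_\theta$ be the vertex set of the rhombus with unit sides and angle $\theta$. The sets whose unit distances form a 4-cycle make up the family $\CC_4=\{R_\theta:\theta\ne\pi/3\}$. Answering a question from \cite{AxeLiuSag}, Moore and Sagdeev \cite{MooSag} proved that $\R^2\xrightarrow{2}\CC_4$. Later, Alm\'asi, Axenovich, and Sagdeev \cite{AlmAxeSag} dealt with all subgraphs of a layer of a hypercube, a class that does not include the 4-cycle.

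In \cite{MooSag}, the angle of the monochromatic rhombus depends on the coloring. We prove that one rhombus serves for all colorings, and that any thin enough rhombus will do.

\begin{Theorem}\label{thm:main}
There is $\eps_0>0$ such that $\R^2\xrightarrow{2}P$ for the vertex set $P$ of every parallelogram, possibly collinear, in which the ratio of the diagonals lies in $(0,\eps_0)$. In particular, $\R^2\xrightarrow{2}R_\theta$ for all sufficiently small $\theta>0$.
\end{Theorem}

The colorings here are arbitrary. Some bound on the angle is needed, as $R_\theta$ can be avoided when $\theta\ge 2\arcsin\frac13\approx38.9^\circ$; see Proposition~\ref{prop:strips}.

Our argument does not use the result of \cite{MooSag}. It relies on the theorem about $\ell_3$ from \cite{CurMooYip} and on a rigidity theorem from the recent preprint of OpenAI \cite{OAI} on the chromatic number of the plane. From \cite{OAI} we also take the idea of replacing an invariant random coloring by a conditional expectation with the same pair correlations. For measurable 2-colorings, pair correlations were used earlier by Shkredov \cite{Shk} to find monochromatic triples. They do not determine how often four points are monochromatic, and Lemmas~\ref{lem:smoothing} and~\ref{lem:descent} below are what overcomes this.

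\section{Proof of Theorem~\ref{thm:main}}

We identify $\R^2$ with $\C$, so that each parallelogram is similar to a set $P_\eps=\{1,-1,\eps,-\eps\}$. As $\eps\to0$, this set collapses to $\ell_3$, and the plan is to let the colorings collapse with it. Informally, if $P_\eps$ can be avoided for arbitrarily small $\eps$, then
\begin{enumerate}
\item some invariant random coloring avoids $P_\eps$ for an infinitesimal $\eps$, and its colors are pairwise independent given their local averages (Lemma~\ref{lem:mixing});
\item this coloring can be chosen not to vary at distances below all powers of $|\eps|$ (Lemma~\ref{lem:smoothing});
\item the scales $\dots,|\eps|^3,|\eps|^2,|\eps|$ can be removed one at a time (Lemma~\ref{lem:descent}), and as a result the local majority color avoids $\ell_3$.
\end{enumerate}
The last conclusion is ruled out by the first of our two external results.

\begin{Lemma}[Currier--Moore--Yip \cite{CurMooYip}]\label{lem:l3}
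$\R^2\xrightarrow{2}\ell_3$.
\end{Lemma}

Let $\overline\Q\subset\C$ be the field of algebraic numbers, and let $D$ be the compact group of all characters of its additive group, taken with the discrete topology. Call a character \emph{continuous} if it has the form $z\mapsto e^{i\xi\cdot z}$ with $\xi\in\R^2$. Such characters form a Borel subgroup of $D$.

\begin{Lemma}[{OpenAI \cite[Section~2.1, rigidity of wild character laws]{OAI}}]\label{lem:rigidity}
Suppose that a Borel probability measure on $D$ is invariant under $\chi(\cdot)\mapsto\chi(u\,\cdot)$ for every $u\in\overline\Q$ with $|u|=1$, and gives measure zero to the set of continuous characters. Then it is the Haar measure.
\end{Lemma}

We need a version for all real distances, which we deduce in Appendix~\ref{apx:radial}. For measurable functions, it is a theorem of Crum \cite{Cru}. As usual, $J_0$ is the Bessel function.

\begin{Lemma}\label{lem:radial}
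Let $\kappa:\C\to\R$ be positive definite and rotation-invariant. Then there is a measure $\lambda$ on $[0,\infty)$ of mass at most $\kappa(0)$ such that $\kappa(z)=\int J_0(s|z|)\,d\lambda(s)$ for all $z\ne0$.
\end{Lemma}

\medskip\noindent\textbf{The limiting coloring.}
For the rest of this section, assume that Theorem~\ref{thm:main} is false. Then there are nonzero complex numbers $\eps_n\to0$ such that the set of colorings $\C\to\{\pm1\}$ with no monochromatic copy of $P_{\eps_n}$ is nonempty. This set is compact, and the group of \emph{motions} $z\mapsto wz+y$, $|w|=1$, acts on it. The group is solvable, and hence amenable as a discrete group. So there is a random coloring $(f^n_z)_{z\in\C}$ that avoids $P_{\eps_n}$ and whose law is invariant under motions.

Fix a nonprincipal ultrafilter $\U$ on $\N=\{1,2,\dots\}$. Let $\sC$ be the corresponding ultrapower of $\C$, and let $\eps\in\sC$ be the class of $(\eps_n)$. All integers below are ordinary ones. Recall the \emph{saturation} property: a decreasing sequence of nonempty internal sets has a common element.

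For finitely many points $z=(z_n)$ of $\sC$, define the joint law of the signs $f_z$ as the $\U$-limit of the joint laws of the signs $f^n_{z_n}$. Kolmogorov's extension theorem gives a random coloring $(f_z)_{z\in\sC}$ on the product space $\{\pm1\}^{\sC}$. Its law is invariant under the motions of $\sC$, and almost surely it is not constant on $P_\eps$. Motions therefore act on random variables and events in a measure-preserving way, with $\gamma f_z=f_{\gamma z}$. We denote the translation by $y$ by $T_y$, and the $L^2$ norm by $\|\cdot\|$. Relations between random variables or events are meant almost surely, and we only ever combine countably many of them.

A \emph{shading} is a family $g=(g_z)_{z\in\sC}$ of bounded real random variables with $\gamma g_z=g_{\gamma z}$ for all motions $\gamma$. For instance, $f$ is a shading. We can write $\E[g_xg_y]=\kappa_g(|x-y|)$ for a function $\kappa_g$.

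Let $\OO\subset\sC$ be the ring of elements whose modulus is bounded by an integer. We use the following nonzero ideals of $\OO$:
\[
\m=\{z: z\text{ is infinitesimal}\},\qquad I_k=\eps^k\OO\quad(k\in\N),\qquad I_\infty=\bigcap_{k\in\N}I_k .
\]
For an ideal $I\subseteq\m$, put
\[
K_I=\{w\in 1+I:|w|=1\},\qquad G_I=\{z\mapsto wz+y: w\in K_I,\ y\in I\}.
\]
The group $G_I$ moves each point of $\OO$ by an element of $I$, and it contains the rotation by any $w\in K_I$ about any point of $\OO$. Let $\T_I$ be the $\sigma$-algebra of events invariant under all $T_y$ with $y\in I$, and let $\A_I\subseteq\T_I$ be the $\sigma$-algebra of $G_I$-invariant events. The \emph{local average} of a shading $g$ is
\[
g^I_z=\E[g_z\mid\T_I].
\]
This is again a shading, because the translations by $I$ form a normal subgroup of the motions. We have $g^I_{z+y}=g^I_z$ for $y\in I$. Hence, for $z\in\OO$, the variable $g^I_z$ is $\A_I$-measurable and equals $\E[g_z\mid\A_I]$.

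\begin{Lemma}\label{lem:mixing}
Let $g$ be a shading and let $I\subseteq\m$ be a nonzero ideal.
\begin{enumerate}[(a)]
\item If $x,y\in\OO$ and $(x-y)I=I$, then $\E[g_xg_y\mid\A_I]=g^I_xg^I_y$.
\item If $I=y\OO$, then $\frac1N\sum_{j=1}^N g_{x+jy}\to g^I_x$ in $L^2$ as $N\to\infty$, for each $x$.
\item If $g=g^{I_\infty}$, then $g^{I_k}_x\to g_x$ in $L^2$ as $k\to\infty$, for each $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the mean ergodic theorem in the following form, valid for any measure-preserving group action: the conditional expectation of an $L^2$ variable with respect to the invariant events lies in the closed convex hull of its orbit.

Assume that $|g|\le1$, and let $\eta>0$. Choose a function $\psi$ of finitely many signs $f_z$ with $|\psi|\le1$ and $\|g_0-\psi\|\le\eta$. Let $\psi^n$ be the same function of the signs $f^n_{z_n}$. Every rotation of $\sC$ about $0$ fixes $g_0$, so it moves $\psi$ by at most $2\eta$. Hence, for $\U$-almost all $n$, every rotation of $\C$ about $0$ moves $\psi^n$ by at most $3\eta$, since a sequence of exceptions would define a rotation of $\sC$. For these $n$, there is a rotation-invariant $\varphi^n$ with $|\varphi^n|\le1$ and $\|\varphi^n-\psi^n\|\le3\eta$. The function $\kappa_n(z)=\E[\varphi^n\cdot T_z\varphi^n]$ is positive definite and rotation-invariant, and
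\begin{equation}\label{eq:approx}
\bigl|\kappa_g(r)-\lim\nolimits_\U\kappa_n(r_n)\bigr|\le8\eta\qquad\text{for all }r=(r_n)\ge0.
\end{equation}

As $J_0$ is smooth and vanishes at infinity, it is uniformly within $\eta$ of a function of finite total variation $C(\eta)$. By Lemma~\ref{lem:radial}, each $\kappa_n$ is within $\eta$ of a function of total variation at most $C(\eta)$ on $(0,\infty)$. This bound passes to the $\U$-limit. So by \eqref{eq:approx}, the function $\kappa_g$ is a uniform limit of functions of bounded variation. In particular, $\kappa_g(r)$ converges as $r$ increases through the positive elements of $I$. We denote this limiting process by $r\uparrow I$.

The same holds for the shading $\xi=g-g^I$, say with limit $L$. Since $\xi^I=0$, there are convex combinations $\zeta=\sum c_j\xi_{y_j}$ with $y_j\in I$ and with arbitrarily small norm. For each of them, $\E[\zeta\xi_r]=\sum c_j\kappa_\xi(|r-y_j|)\to L$ as $r\uparrow I$. Thus $L=0$, that is,
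\begin{equation}\label{eq:decay}
\kappa_\xi(r)\to0\qquad\text{as }r\uparrow I.
\end{equation}
If $I=y\OO$, this gives $\kappa_\xi(j|y|)\to0$ as $j\to\infty$, and (b) follows by expanding $\|\frac1N\sum_j\xi_{x+jy}\|^2$.

For (a), it is enough to show that $\E[1_Ag_x\xi_y]=0$ for all $A\in\A_I$. Given a positive $r\in I$, put $t=r/|x-y|\in I$ and $w_j=\sqrt{1-j^2t^2}+ijt\in K_I$. The rotation by $w_j$ about $x$ fixes $1_Ag_x$ and takes $y$ to a point $y_j$. Therefore
\[
\E[1_Ag_x\xi_y]=\E\Bigl[1_Ag_x\cdot\frac1N\sum_{j=1}^N\xi_{y_j}\Bigr].
\]
The distances between the points $y_j$ lie in $I$ and are at least $r$. By \eqref{eq:decay}, the norm of the average can be made arbitrarily small by the choice of $r$ and $N$.

For (c), by the mean ergodic theorem it is enough to show that $\sup_{y\in I_k}\|g_y-g_0\|\to0$. If this fails, there is a real $c>0$ such that, for each $k$, some $r\le|\eps|^k$ has $\kappa_g(r)\le\kappa_g(0)-c$. Take $\eta=c/20$ in \eqref{eq:approx}. Then the internal sets
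\[
\bigl\{r=(r_n):\ 0\le r\le|\eps|^k,\ \ \kappa_n(r_n)\le\kappa_g(0)-c/2\text{ for $\U$-almost all }n\bigr\}
\]
are nonempty. A common element $r$ lies in $I_\infty$ and satisfies $\kappa_g(r)\le\kappa_g(0)-c/10$. This is impossible, since $g_r=g_0$.
\end{proof}

\medskip\noindent\textbf{Smoothing the coloring.}
The second step needs many linear relations among unit vectors. We obtain them from the rational functions
\[
s_p(X)=\frac{1-pX}{X-p}=1+\frac{(1+p)(1-X)}{X-p},\qquad p=2,3,\dots
\]
If $|\tau|=1$, then $|s_p(\tau)|=1$. If moreover $\tau\in K_I$, then $s_p(\tau)\in K_I$.

\begin{Lemma}\label{lem:rational}
Let $N\ge2$, let $S$ be a set of $2N$ integers greater than $1$, and let $V$ be the $\Q$-span of $\{s_p:p\in S\}$. There are $a_0,a_1\in\Q(X)$ with poles only in $S$ such that $a_0+X^Na_1=1$ and
\[
(X^2-1)X^ja_e\in V\qquad\text{for }e\in\{0,1\}\text{ and }0\le j\le N-2.
\]
\end{Lemma}

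\begin{proof}
Put $q=\prod_{p\in S}(X-p)$. The space $W=\{b/q: b\in\Q[X],\ \deg b\le2N\}$ has dimension $2N+1$ and contains $1$. The $2N$ functions $s_p\in W$ have distinct poles, so they are linearly independent. Since $s_p(\pm1)=\pm1$, it follows that $V=\{a\in W:a(1)+a(-1)=0\}$. Now write $q=q_0+X^Nq_1$ with $\deg q_0,\deg q_1\le N$, and take $a_e=q_e/q$.
\end{proof}

We use the convention $\sgn0=1$.

\begin{Lemma}\label{lem:smoothing}
Almost surely, the shading $h=\sgn f^{I_\infty}$ is not constant on $P_\eps$.
\end{Lemma}

\begin{proof}
We will reduce the claim to a linear system over $\F_2$ and show that its solutions are periodic. The use of annihilator ideals to find periods is familiar from the work of Kari and Szabados \cite{KarSza}, and the use of valuations to study invariant ideals goes back to Bergman \cite{Ber}.

Write $I=I_\infty$ and $P_\eps=\{v_1,v_2,v_3,v_4\}$. Let $Z\in\A_I$ be the event that $h$ is constant on $P_\eps$. It suffices to prove that
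\begin{equation}\label{eq:period}
f_{v+y}=f_v\text{ on }Z\qquad\text{for each }v\in P_\eps\text{ and }y\in I.
\end{equation}
Indeed, $1_Zf_v$ is then $\T_I$-measurable, so $f_v=f_v^I=h_v$ on $Z$. Thus $f$ is constant on $P_\eps$ on the event $Z$, which forces $\PP(Z)=0$. So fix $v$ and $y$. By saturation, there is a positive $\sigma\in I$ with $|y|\le\sigma^k$ for all $k\in\N$.

\smallskip\emph{A parity relation.}
The sum $\Sigma=\sum_{j<l}f_{v_j}f_{v_l}$ equals $0$ if the colors on $P_\eps$ are split three to one, and $-2$ if they are split evenly. Since $\eps I=I$, Lemma~\ref{lem:mixing}(a) applies to all six pairs and gives $\E[\Sigma\mid\A_I]=\sum_{j<l}f^I_{v_j}f^I_{v_l}\ge0$ on $Z$. Hence $\Sigma=0$ on $Z$. As $Z$ is $G_I$-invariant,
\begin{equation}\label{eq:parity}
f_{wv_1}f_{wv_2}f_{wv_3}f_{wv_4}=-1\text{ on }Z\qquad\text{for each }w\in K_I.
\end{equation}

Let $\Lambda$ be the group algebra of $(I,+)$ over $\F_2$, with basis $\{[x]:x\in I\}$. The $\F_2$-valued random variables on $Z$ form a $\Lambda$-module, in which $[x]$ acts as $T_x$. Define elements $F_l$ of this module by $f_{v_l}=(-1)^{F_l}$, and let $\mathfrak a\subseteq\Lambda$ be the ideal of elements that annihilate all four of them. Choose $u_1,\dots,u_4\in K_I$ with $|u_j-1|=\sigma^j$. For each $w\in K_I$, relation \eqref{eq:parity} gives the linear system
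\[
\sum_{l=1}^4\,[(wu_j-1)v_l]\,F_l=1,\qquad j=1,2,3,4.
\]
Every cofactor of its matrix is a sum of six basis elements, so it annihilates the constant $1$. Multiplying by the adjugate matrix, we see that the determinant lies in $\mathfrak a$. Since $\sum_l v_l=0$, this says that
\begin{equation}\label{eq:det}
\sum_{\pi}[wz_\pi]\in\mathfrak a\quad\text{for each }w\in K_I,\qquad\text{where }z_\pi=\sum_{j=1}^4(u_j-1)v_{\pi(j)}\in I
\end{equation}
and $\pi$ runs over the permutations of $\{1,2,3,4\}$. Let $\Delta=\{z_\pi-z_{\pi'}:\pi\ne\pi'\}$. If $\pi$ and $\pi'$ first differ at position $j$, then $|z_\pi-z_{\pi'}|\ge2|\eps|\sigma^j-6\sigma^{j+1}\ge\sigma^5$.

\smallskip\emph{A candidate for a period.}
The additive group generated by $K_I$ contains $I$. Indeed, every purely imaginary element of $I$ equals $w-\bar w$ for some $w\in K_I$. Also, every positive element of $I$ has its square root in $I$, so it equals $|w-1|^2=2-w-\bar w$ for some $w\in K_I$.

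Any $w\in K_I$ with $|w-1|<\sigma$ can be written as $\tau\cdot(w/\tau)$ with $\tau\in K_I$ and $|\tau-1|=2\sigma$, and then $|w/\tau-1|\ge\sigma$. So there are $\tau_1,\dots,\tau_m\in K_I$ with $|\tau_l-1|\ge\sigma$ such that $\Delta\subset\Z[\tau_1,\dots,\tau_m]$. Put
\[
z=\prod_{l=1}^m(\tau_l^2-1)\prod_{\delta\in\Delta}\delta .
\]
Then $z\in I$ and $|z|\ge\sigma^{m+5|\Delta|}$. By the choice of $\sigma$, we have $y\in zI$.

\smallskip\emph{Claim. Let $H\subseteq I$ be a $\Q$-subspace. If for each $w\in K_I$ there is $\delta(w)\in\Delta$ with $w\delta(w)\in H$, then $z\in H$.}

Choose $N$ so that every product of $|\Delta|-1$ elements of $\Delta$ is an integer polynomial in $\tau_1,\dots,\tau_m$ of degree at most $N-2$ in each variable. For $e\in\{0,1\}^m$ and $p\in\{2,3,\dots\}^m$, let
\[
w_{e,p}=\prod_{l=1}^m\tau_l^{Ne_l}s_{p_l}(\tau_l)\in K_I.
\]
Color each $p$ by the list $(\delta(w_{e,p}))_e$. There are finitely many colors, so the product Ramsey theorem gives a box $S_1\times\dots\times S_m$ with $|S_l|=2N$ on which the color is a constant list $(\delta_e)_e$. Let $a_{l,0},a_{l,1}$ be the functions given by Lemma~\ref{lem:rational} for $S_l$. Fix $e$, and expand $\prod_{\delta\ne\delta_e}\delta$ into monomials. By that lemma,
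\[
z\prod_{l=1}^m\tau_l^{Ne_l}a_{l,e_l}(\tau_l)
\]
is a rational combination of the elements $\delta_ew_{e,p}\in H$ with $p$ in the box. The sum of the displayed expressions over all $e$ is $z$, which proves the claim.

\smallskip\emph{Finding the period.}
Suppose that $\mathfrak a$ contains no nonzero polynomial in $[z]$. These polynomials form a multiplicative set, so some prime ideal $\mathfrak p\supseteq\mathfrak a$ contains none of them either. In the fraction field of $\Lambda/\mathfrak p$, the element $[z]$ is transcendental over $\F_2$. By Chevalley's extension theorem, this field has a valuation $\nu$, with values in an ordered abelian group, such that $\nu([z])>0$. Each $[x]$ is invertible and the value group is torsion-free, so $H=\{x\in I:\nu([x])=0\}$ is a $\Q$-subspace. The sum in \eqref{eq:det} vanishes in the field, so two of its terms have the same valuation. Thus $H$ satisfies the hypothesis of the claim, and $\nu([z])=0$, a contradiction.

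So $\mathfrak a$ contains a nonzero polynomial in $[z]$, and we may assume that its constant term is $1$. Over $\F_2$, such a polynomial divides $[z]^n-1$ for some $n\in\N$. Hence $nz$ belongs to the group of those $x\in I$ for which $f_{v+x}=f_v$ on $Z$. Rotating about $v$ shows that this group is closed under multiplication by $K_I$. It therefore contains $nzI=zI$, and in particular $y$. This proves \eqref{eq:period}.
\end{proof}

\medskip\noindent\textbf{Removing the remaining scales.}
For a $\pm1$-valued shading $g$, the set $P_\eps$ is monochromatic exactly when
\[
\Pi(g)=(g_1+g_{-1})(g_\eps+g_{-\eps})
\]
is positive. The advantage of this expression is that its expansion involves only the four sides of $P_\eps$, and not the short diagonal. The next lemma treats the borderline case $\Pi(g)=0$ for real-valued shadings.

\begin{Lemma}\label{lem:descent}
Let $Z\in\A_\m$ and $k\in\N$, and let $g$ be a shading with $g=g^{I_k}$. If $\Pi(g)=0$ on $Z$, then $(g_1+g_{-1})g_\eps=0$ on $Z$.
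\end{Lemma}

\begin{proof}
We use induction on $k$. For $k=1$ we have $g_\eps=g_{-\eps}$, and the statement is immediate. Assume that it holds for $k$, and let $g=g^{I_{k+1}}$ satisfy $\Pi(g)=0$ on $Z$. Write $I=I_k$.

Say that $g$ is \emph{flat} at $x$ on the event $\{(g^2)^I_x=(g^I_x)^2\}\in\T_I$. On this event the conditional variance vanishes, so $g_x=g^I_x$. Applying Lemma~\ref{lem:mixing}(b) to $g$ and $g^2$, we get the following test:
\begin{equation}\label{eq:flat}
\text{if $y\OO=I$, then $g$ is flat at $x$ on the event that $g$ is constant on $x+\Z y$.}
\end{equation}
Fix a real $M>\|g_0\|_\infty$. Let $\tilde g_x=g^I_x$ where $g$ is flat at $x$, and $\tilde g_x=M$ elsewhere. Then $\tilde g$ is a shading with $\tilde g=\tilde g^I$. Moreover, $\tilde g_x+\tilde g_{x'}=0$ if and only if $g_x+g_{x'}=0$ and $g$ is flat at both $x$ and $x'$. In particular, $(\tilde g_1+\tilde g_{-1})\tilde g_\eps=0$ implies $(g_1+g_{-1})g_\eps=0$. By the induction hypothesis, it remains to show that $\Pi(\tilde g)=0$ on $Z$.

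\smallskip\emph{The long diagonal.}
Let $B=Z\cap\{g_\eps+g_{-\eps}\ne0\}$, so that $g_1=-g_{-1}$ on $B$. Put $t=i|\eps|^k$ and $w_j=\sqrt{1-j^2|t|^2}+jt$ for $j\in\Z$. The rotation by $w_j$ about $0$ moves $\pm\eps$ by elements of $I_{k+1}$, so it preserves $B$. Also $w_j-(1+jt)\in I_{2k}\subseteq I_{k+1}$. Hence
\[
g_{1+jt}=-g_{-1-jt}\text{ on }B\qquad\text{for all }j\in\Z.
\]
For $n\in\N$, translating by $nt$ gives $g_{1+(j+n)t}=-g_{-1-(j-n)t}$ on $T_{nt}B$. So on $B\cap T_{nt}B$, both sequences $(g_{1+jt})_j$ and $(g_{-1-jt})_j$ have period $2n$, and $g$ is flat at $\pm1$ by \eqref{eq:flat}. By the Poincar\'e recurrence theorem, the events $T_{nt}B$ with $n\in\N$ cover $B$. Thus $\tilde g_1+\tilde g_{-1}=0$ on $B$.

\smallskip\emph{The short diagonal.}
Let $B'=Z\cap\{\tilde g_1+\tilde g_{-1}\ne0\}$. We have just seen that $B'$ is disjoint from $B$, so $g_\eps=-g_{-\eps}$ on $B'$. Since $B'\in\T_I$, it follows that
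\begin{equation}\label{eq:short}
g_{\eps+y}=-g_{-\eps+y}\text{ on }B'\qquad\text{for each }y\in I.
\end{equation}
Let $\rho$ be the rotation about $-\eps$ by $w=(2+i|\eps|^{k-1})/(2-i|\eps|^{k-1})$, and put $y_n=2(w^n-1)\eps$. Then $y_n\OO=I$ for all $n\in\N$. For $k=1$, this holds because $w=(3+4i)/5$ is not a root of unity. For $k\ge2$, it holds because $(w^n-1)/|\eps|^{k-1}$ is infinitely close to $in$.

We have $\rho^n(\eps+y)=\eps+y_n+w^ny$ and $\rho^n(-\eps+y)=-\eps+w^ny$. As $w^nI=I$, applying $\rho^n$ to \eqref{eq:short} gives
\[
g_{\eps+y_n+y}=-g_{-\eps+y}\text{ on }\rho^nB'\qquad\text{for each }y\in I.
\]
Compare this with \eqref{eq:short} for $y\in\Z y_n$. On $B'\cap\rho^nB'$, the shading $g$ is constant on each of the sets $\pm\eps+\Z y_n$, so it is flat at $\pm\eps$ by \eqref{eq:flat}. By Poincar\'e recurrence again, the events $\rho^nB'$ with $n\in\N$ cover $B'$. Hence $\tilde g_\eps+\tilde g_{-\eps}=0$ on $B'$, which means that $\Pi(\tilde g)=0$ on $Z$.
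\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be the $\pm1$-valued shading from Lemma~\ref{lem:smoothing}, so that $h=h^{I_\infty}$ and $\Pi(h)\le0$. Let $Z\in\A_\m$ be the event that $\sgn h^\m$ is constant on $\{-1,0,1\}$. By Lemma~\ref{lem:l3} and compactness, some finite subset of $\C$ has a monochromatic copy of $\ell_3$ in each of its 2-colorings. Each copy is monochromatic under $\sgn h^\m$ with probability $\PP(Z)$, so $\PP(Z)>0$.

By Lemma~\ref{lem:mixing}(a) and the equality $h^\m_{\pm\eps}=h^\m_0$, we have
\[
\E[\Pi(h)\mid\A_\m]=2h^\m_0\,(h^\m_1+h^\m_{-1})\ge0\quad\text{on }Z.
\]
Therefore $\Pi(h)=0$ on $Z$. For each $k\in\N$ we have $Z\in\A_{I_k}$, so Lemma~\ref{lem:mixing}(a) also gives
\[
\Pi(h^{I_k})=\E[\Pi(h)\mid\A_{I_k}]=0\quad\text{on }Z.
\]
Now apply Lemma~\ref{lem:descent} to $h^{I_k}$, and let $k\to\infty$ using Lemma~\ref{lem:mixing}(c). We obtain $(h_1+h_{-1})h_\eps=0$ on $Z$, that is, $h_1h_{-1}=-1$ on $Z$. However, $\E[h_1h_{-1}\mid\A_\m]=h^\m_1h^\m_{-1}\ge0$ on $Z$. This contradicts $\PP(Z)>0$.
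\end{proof}

\section{Conclusions}

Because it passes to a limit, our proof gives no explicit value of $\eps_0$. An upper bound comes from the coloring by alternating strips, which was used in \cite{ErdI} for the equilateral triangle and the square.

\begin{Proposition}\label{prop:strips}
If $2\arcsin\frac13\le\theta\le\frac\pi2$, then some 2-coloring of the plane has no monochromatic copy of $R_\theta$.
\end{Proposition}

\begin{proof}
Measure heights in units of $\sin\theta$, and color each point by the parity of the integer part of its height. The diagonals of a copy of $R_\theta$ are perpendicular, so their vertical extents $a$ and $b$ satisfy $a^2\sin^2\frac\theta2+b^2\cos^2\frac\theta2=1$. Thus one diagonal has extent at most $1$, and the other has extent in $[1,3]$.

Suppose that the copy is monochromatic. The ends of the first diagonal then lie in one strip, say at heights in $[0,1)$, and so does the center. The ends of the second diagonal have heights $s<t$ with $1\le t-s\le3$ and $0\le s+t<2$. Given their color, $s\in[-2,-1)\cup[0,1)$ and $t\in[0,1)\cup[2,3)$. The bounds on $t-s$ force exactly one of $s,t$ to lie in $[0,1)$, and this violates the bounds on $s+t$.
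\end{proof}

It follows that $\eps_0\le1/\sqrt8$.

\begin{Problem}
Does Theorem~\ref{thm:main} hold with $\eps_0=1/\sqrt8$?
\end{Problem}

Since $\ell_4$ is similar to $P_{1/3}$, a positive answer would give $\R^2\xrightarrow{2}\ell_4$, which is Problem~3 in \cite{MooSag}. Finally, the inequalities $\Sigma\le0$ and $\Pi\le0$ are specific to two colors, and our method does not settle Problem~1 in \cite{MooSag}.

\begin{Problem}[Moore--Sagdeev]
Must every 3-coloring of the plane contain a monochromatic copy of a member of $\CC_4$?
\end{Problem}

\appendix

\section{Proof of Lemma~\ref{lem:radial}}\label{apx:radial}

Of the results above, this proof uses only Lemmas~\ref{lem:rigidity} and~\ref{lem:rational}. We may assume that $\kappa(0)=1$. By Bochner's theorem for the discrete group $\C$, we have $\kappa(z)=\E[\chi(z)]$ for a random character $\chi$ with a rotation-invariant law. Let $H$ be the set of those $z\in\C$ for which the character $q\mapsto\chi(qz)$ of $\overline\Q$ is continuous. It is a random $\Q$-subspace of $\C$. For $z\ne0$, applying Lemma~\ref{lem:rigidity} to this character conditioned on $z\notin H$, if that event has positive probability, gives
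\begin{equation}\label{eq:tame}
\kappa(z)=\E\bigl[\chi(z)1_{\{z\in H\}}\bigr].
\end{equation}

We show that the event $\{z\in H\}$ is almost surely the same for all $z\ne0$. Its probability $\alpha(z)$ depends only on $|z|$. Fix $z\ne0$, a unit complex number $\tau\ne\pm1$, and $\eta>0$. By Poincar\'e recurrence for the rotation by $\tau$, there is $M$ such that the event
\[
\{z\in H\text{, and }\tau^Nz\in H\text{ for some }3\le N\le M\}
\]
has probability at least $\alpha(z)-\eta$. By rotation invariance, the same is true with $s_p(\tau)z$ in place of $z$, for each $p\ge2$. So with probability at least $\alpha(z)-\eta$, infinitely many of these events occur. In that case there is a single $N\ge3$ such that $H$ contains both $s_p(\tau)z$ and $\tau^Ns_p(\tau)z$ for infinitely many $p$. Lemma~\ref{lem:rational} with $j=0,1$ then shows that $H$ contains $z'=(\tau^2-1)z$ and $\tau z'$. Letting $\eta\to0$, we get
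\[
\alpha(z')\ge\PP(z'\in H,\ \tau z'\in H)\ge\alpha(z).
\]

As $|\tau^2-1|$ takes every value in $(0,2]$, the function $\alpha$ is constant on $\C\setminus\{0\}$, and both inequalities are equalities. Taking $z'=1$ shows that $\{1\in H\}=\{\tau\in H\}$ almost surely. Each $z\ne0$ is a finite sum of unit complex numbers, so $\{1\in H\}\subseteq\{z\in H\}$ almost surely. These two events have the same probability, and hence coincide.

By \eqref{eq:tame}, the function $\kappa$ agrees away from $0$ with the positive definite function $\kappa_0(z)=\E[\chi(z)1_{\{1\in H\}}]$. The function
\[
d(z)=\bigl\|(\chi(z)-1)1_{\{1\in H\}}\bigr\|=\sqrt{2\kappa_0(0)-2\kappa_0(z)}
\]
is rotation-invariant and subadditive, and $d(1/n)\to0$ by dominated convergence. Each $z$ with $|z|\le2/n$ is a sum of two numbers of modulus $1/n$, so $d(z)\le2d(1/n)$. Thus $\kappa_0$ is continuous at $0$, and hence everywhere. By Bochner's theorem for $\R^2$, it is the Fourier transform of a rotation-invariant measure of mass $\kappa_0(0)\le1$. Integrating in polar coordinates gives the required formula. \qed

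\end{document}
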